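\documentclass{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumerate}
\usepackage{stmaryrd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\ctp}{\mathbin{\hat{\otimes}_\Lambda}}

\begin{document}

\title[Bieri-Eckmann Criteria for Profinite Modules]{A Short Proof of the Bieri-Eckmann Criteria for Profinite Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Corob Cook's theorem that type $\FP_n$, for modules over a profinite ring, is detected by the behaviour of $\Tor$ and of $\Ext$ on direct systems of profinite modules. The argument works in one degree of one projective resolution. It uses no long exact sequences and no comparison between completed and abstract tensor products. We also show that a finite presentation clause must be deleted from one condition in the original statement, and give a cohomological criterion in which finitely presented coefficients do suffice.
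\end{abstract}

\maketitle

\section*{Introduction}

A module is of type $\FP_n$ if it has a projective resolution whose terms in degrees at most $n$ are finitely generated. For abstract modules, work of Bieri and Eckmann \cite{B-E}, Brown \cite{Brown} and Strebel \cite{Strebel} characterises this property by the behaviour of $\Tor$ on direct products and of $\Ext$ on direct limits; see \cite[Theorem 1.3]{Bieri} for an account.

Corob Cook \cite[Theorem 2.2]{CC} found the corresponding criteria for profinite modules. In these, one applies $\Tor$ or $\Ext$ to a direct system of profinite modules and forgets the topology before passing to the limit. His proof is the only one we know of. It first compares the completed tensor product and the continuous $\Hom$ with their abstract counterparts. It then obtains each of the two converse implications by induction on $n$, from long exact sequences in functor categories, using the Five Lemma in the case of $\Tor$. Later work has gone in other directions: there are numerical criteria involving simple modules, due to Corob Cook and Vannacci \cite{C-V} and to Cohen and Shusterman \cite{C-S}, and a study of finiteness conditions for solid modules in \cite{CGMW}.

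We show that this machinery can be omitted. Resolve the module, using finitely generated free modules for as long as possible, and suppose this first fails at the syzygy $K$, in degree $m \leq n$. Applying either criterion to a single element of degree $m$ then shows that $K$ is finitely generated after all. The proof takes about a page and covers $n = \infty$ with no further argument.

The test objects are not new. The diagonal element of a product, and the system of quotients by finitely generated submodules, come from the classical proofs, and both are used in degree $0$ in \cite{CC}. Arguing degree by degree in a complex is in the spirit of \cite{Brown}. Our contribution is to apply these tests directly in degree $m$, to profinite complexes, so that nothing has to be transported down to degree $0$ or across to abstract tensor products.

One correction to the statement is needed. Condition (v) of \cite[Theorem 2.2]{CC} is printed with a restriction to finitely presented coefficients, and in that form every module satisfies it. We state (v) without the restriction, which is how it is used in the proof in \cite{CC}. The other four conditions are unchanged. All references to \cite{CC} are to the arXiv version.

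The paper is arranged as follows. Section \ref{modules} lists the textbook facts that we assume. Section \ref{systems} contains the whole proof of the criteria, Theorem \ref{main}, and their translation to profinite groups. Section \ref{fpcoeff}, which the proof does not use, explains why (v) must be corrected and what can be said with finitely presented coefficients.

\section{Profinite Modules}
\label{modules}

Fix a profinite ring $\Lambda$, for instance a profinite algebra over a commutative profinite ring. We write $PMod(\Lambda)$ and $PMod(\Lambda^{op})$ for the categories of profinite left and right $\Lambda$-modules with continuous homomorphisms. Any linear map from $\Lambda^r$, $r < \infty$, to a profinite module is continuous, and so has closed image. Hence finite generation means the same thing abstractly and topologically. A module is \emph{finitely presented} if it is a quotient of some $\Lambda^r$ by a finitely generated submodule.

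The category $PMod(\Lambda)$ is abelian and has enough projectives \cite[Proposition 5.4.2]{R-Z}. The completed tensor product $\ctp$ is additive and right exact in each variable, has $\Lambda$ as a unit on either side, and commutes with inverse limits \cite[Lemma 5.5.2, Proposition 5.5.3(a)--(c)]{R-Z}. We note two immediate consequences, for $M \in PMod(\Lambda)$.
\begin{enumerate}[(a)]
\item For any set $X$, the product $\Lambda^X$ is the inverse limit of its finite subproducts. So $\Lambda^X \ctp M \cong M^X$, naturally in $M$, by $(\lambda_x)_x \otimes a \mapsto (\lambda_x a)_x$.
\item If $b_1, \ldots, b_r$ generate $N \in PMod(\Lambda^{op})$, then $M^r = \Lambda^r \ctp M \rightarrow N \ctp M$ is onto. So every element of $N \ctp M$ has the form $\sum_{k=1}^r b_k \otimes a_k$.
\end{enumerate}

For $A \in PMod(\Lambda)$, the groups $\Tor^\Lambda_\ast(N,A)$ and $\Ext_\Lambda^\ast(A,M)$ are the homology of $N \ctp P_\ast$ and the cohomology of $\Hom_\Lambda(P_\ast,M)$. Here $P_\ast$ is any projective resolution of $A$ in $PMod(\Lambda)$, and $\Hom_\Lambda$ denotes continuous homomorphisms. We write $\partial$ for differentials and put $P_m = 0$ for $m<0$.

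\section{Direct Systems and Type $\FP_n$}
\label{systems}

A direct system $B = \{B^i\}$ of profinite modules is indexed by a directed poset and has continuous transition maps. Throughout, $\varinjlim$ is the direct limit of the underlying abstract modules or abelian groups; it is exact, and so commutes with homology. We call a morphism $f: B \rightarrow C$ of direct systems over the same poset a \emph{limit isomorphism} if $\varinjlim f$ is bijective. A single module is regarded as a constant system, with identity transition maps.

We begin with a standard construction, which appears as \cite[Lemma 2.1]{CC} and is credited there to Shannon.

\begin{lem}
\label{approx}
Every profinite left or right module $N$ admits a limit isomorphism $B \rightarrow N$ in which each $B^i$ is finitely presented.
\end{lem}
\begin{proof}
Write $N = F/W$ as an abstract module, with $F$ abstractly free. Consider the pairs $(S,V)$, where $S$ is a finite subset of a fixed basis, with span $F_S \cong \Lambda^S$, and $V$ is a finitely generated submodule of $F_S \cap W$. These pairs are directed by inclusion. The $F_S/V$ are finitely presented profinite modules, and the natural maps between them and to $N$ are continuous. The $F_S$ have union $F$ and the $V$ have union $W$, so $\varinjlim F_S/V = N$.
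\end{proof}

In the theorem $m$ is always a non-negative integer, so the clauses concerning $m = n$ are void when $n = \infty$.

\begin{thm}
\label{main}
For $A \in PMod(\Lambda)$ and $0 \leq n \leq \infty$, the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $A$ is of type $\FP_n$.
\item For every limit isomorphism $f: B \rightarrow C$ of direct systems in $PMod(\Lambda^{op})$, the map
$$\varinjlim \Tor^\Lambda_m(B^i,A) \rightarrow \varinjlim \Tor^\Lambda_m(C^i,A)$$
is bijective for $m<n$ and surjective for $m=n$.
\item For every set $X$, the conclusion of (ii) holds for some limit isomorphism $f: B \rightarrow \Lambda^X$ in which each $B^i$ is finitely presented.
\item For every limit isomorphism $f: B \rightarrow C$ of direct systems in $PMod(\Lambda)$, the map
$$\varinjlim \Ext_\Lambda^m(A,B^i) \rightarrow \varinjlim \Ext_\Lambda^m(A,C^i)$$
is bijective for $m<n$ and injective for $m=n$.
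\item For every direct system $B$ in $PMod(\Lambda)$ with $\varinjlim B^i = 0$, we have $\varinjlim \Ext_\Lambda^m(A,B^i) = 0$ for all $m \leq n$.
\end{enumerate}
\end{thm}
\begin{proof}
For any projective resolution $P_\ast$ of $A$, the maps in (ii) and (iv) are induced, respectively, by the maps of complexes
$$\phi: \varinjlim (B^i \ctp P_\ast) \rightarrow \varinjlim (C^i \ctp P_\ast), \qquad
\psi: \varinjlim \Hom_\Lambda(P_\ast,B^i) \rightarrow \varinjlim \Hom_\Lambda(P_\ast,C^i).$$
Observe that
\begin{equation*}
\text{$\phi$ and $\psi$ are bijective in degree $m$ whenever $P_m$ is finitely generated.} \tag{$\ast$}
\end{equation*}
Indeed, for $P_m = \Lambda$ each of them is $\varinjlim f$, and bijectivity passes to finite direct sums and to direct summands.

(i) $\Rightarrow$ (ii), (iv): Take $P_\ast$ finitely generated in degrees at most $n$. By ($\ast$), $\phi$ and $\psi$ are bijective in these degrees, so they induce isomorphisms below degree $n$. In degree $n$, the map $\phi$ is onto on cycles, and hence on homology. The map $\psi$ is injective and onto on coboundaries, and hence injective on cohomology.

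(ii) $\Rightarrow$ (iii): Apply Lemma \ref{approx} to $\Lambda^X$.

(iv) $\Rightarrow$ (v): Take $C = 0$.

For the two converses we choose $P_\ast$ as follows. Put $K_0 = A$. Given $K_m$, choose an epimorphism $P_m \rightarrow K_m$ with $P_m$ projective, taking $P_m$ free of finite rank if $K_m$ is finitely generated, and let $K_{m+1}$ be its kernel. Suppose (i) fails. Then there is a least $m \leq n$ for which $K = K_m$ is not finitely generated. So $P_0, \ldots, P_{m-1}$ are finitely generated, and we have an epimorphism $d: P_m \rightarrow K$ with $d\partial = 0$. We show that each of (v) and (iii) forces $K$ to be finitely generated, a contradiction.

(v) $\Rightarrow$ (i): The quotients $K/L$, for $L$ a finitely generated submodule of $K$, form a direct system with limit $0$. By (v), the class of the cocycle $d$ in $\Ext_\Lambda^m(A,K)$ vanishes in some $\Ext_\Lambda^m(A,K/L)$. This says that the surjection $P_m \rightarrow K \rightarrow K/L$ factors through $P_{m-1}$. Thus $K/L$ is finitely generated, and therefore so is $K$.

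(iii) $\Rightarrow$ (i): Let $X$ be the underlying set of $K$, and take $f: B \rightarrow \Lambda^X$ as in (iii). By fact (a) of Section \ref{modules}, the target of $\phi$ is $P_\ast^X$. Choose $e = (e_x) \in P_m^X$ with $d(e_x) = x$ for every $x \in K$.

By ($\ast$), $\phi$ is bijective below degree $m$, so the cycle $\partial e$ equals $\phi(z)$ for a cycle $z$. Since $H_{m-1}(\phi)$ is injective, $z = \partial u$ for some $u$; when $m=0$, take $u=0$. Now $e - \phi(u)$ is a cycle and $H_m(\phi)$ is surjective, so
$$e = \phi(w) + \partial e' \quad \text{for some } w \in \varinjlim (B^i \ctp P_m), \ e' \in P_{m+1}^X.$$
By fact (b), $w$ is represented by a finite sum $\sum_{k=1}^r b_k \otimes p_k$ in some $B^i \ctp P_m$. Write $f^i(b_k) = (\lambda_{k,x})_x$. Applying $d$ to the $x$th coordinate of the displayed equation gives
$$x = \sum_{k=1}^r \lambda_{k,x}\, d(p_k) \quad \text{for every } x \in K.$$
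So $d(p_1), \ldots, d(p_r)$ generate $K$.
\end{proof}

\begin{rem}
The proof of (iii) $\Rightarrow$ (i) needs the $B^i$ only to be finitely generated. It uses only injectivity in degree $m-1$ and surjectivity in degree $m$, and any one set $X$ that maps onto $K$ would serve. Compare \cite[Lemma 2.3]{CC}.
\end{rem}

A profinite group $G$ is of type $\FP_n$ over a commutative profinite ring $R$ if the trivial $R \llbracket G \rrbracket$-module $R$ is of type $\FP_n$. Taking $\Lambda = R \llbracket G \rrbracket$ and $A = R$, we obtain the criteria for groups.

\begin{cor}
The group $G$ is of type $\FP_n$ over $R$ if and only if any one of conditions (ii)--(v) of Theorem \ref{main} holds for profinite $R \llbracket G \rrbracket$-modules, with $H^R_m(G,-)$ in place of $\Tor^\Lambda_m(-,A)$ and $H_R^m(G,-)$ in place of $\Ext_\Lambda^m(A,-)$. \qed
\end{cor}

\section{Finitely Presented Coefficients}
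\label{fpcoeff}

As printed, \cite[Theorem 2.2(v)]{CC} asks for the vanishing in our condition (v) only for some system $B$ of finitely presented modules. This does not imply (i), even if `some' is read as `every'.

\begin{example}
Suppose $\varinjlim B^i = 0$ and each $B^i$ is finitely generated. For each $i$, the generators of $B^i$ all vanish in some $B^j$, so $B^i \rightarrow B^j$ is the zero map. Hence $\varinjlim \Ext_\Lambda^m(A,B^i) = 0$ for all $A$ and all $m$. In particular, the printed condition holds for $\Lambda = \mathbb{F}_p$ and $A = \mathbb{F}_p^{\mathbb{N}}$, although this module is not of type $\FP_0$.
\end{example}

The fault lies only in the wording. The argument in \cite{CC} tests on the quotients of $A$ by its finitely generated submodules, and the case $n = \infty$ is stated without the restriction in \cite[Corollary 2.10(iv)]{CC}.

For $n \geq 1$, finitely presented coefficients do suffice if the limit is allowed to be non-zero. The proof is the retract argument familiar from abstract modules.

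\begin{prop}
Let $A \in PMod(\Lambda)$ and $1 \leq n \leq \infty$. Then $A$ is of type $\FP_n$ if and only if every $M \in PMod(\Lambda)$ admits a limit isomorphism $f: B \rightarrow M$, with each $B^i$ finitely presented, such that
$$\varinjlim \Ext_\Lambda^m(A,B^i) \rightarrow \Ext_\Lambda^m(A,M)$$
is surjective for all $m<n$.
\end{prop}
\begin{proof}
Necessity follows from Lemma \ref{approx} and Theorem \ref{main}(iv). For sufficiency, build $P_\ast$ and the $K_m$ as in the proof of the theorem. Suppose that $m<n$ and that $K_0, \ldots, K_{m-1}$ are finitely generated. Write $d: P_m \rightarrow K_m$ for the chosen epimorphism and $\iota: K_m \rightarrow P_{m-1}$ for the inclusion, with $\iota = 0$ if $m=0$.

Take $M = K_m$. The class of $d$ comes from a cocycle $P_m \rightarrow B^i$, which has the form $gd$ for some $g: K_m \rightarrow B^i$. So $d = f^i g d + h \iota d$ for some $h: P_{m-1} \rightarrow K_m$, and hence $f^i g + h \iota$ is the identity of $K_m$. Thus $K_m$ is a direct summand of the finitely presented module $B^i \oplus P_{m-1}$, and is itself finitely presented. By Schanuel's lemma, $K_{m+1}$ is finitely generated. Induction on $m$ shows that $P_\ast$ is finitely generated in all degrees at most $n$.
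\end{proof}

\end{document}
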